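# Credible Delay and the Value of Commitment in Sequential Veto Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proposer makes repeated offers to a veto player whose ideal point is private. Ali, Kartik, and Kleiner (2023) showed that a patient proposer need lose nothing from his inability to commit, provided interval delegation is an optimal static mechanism. I show that the conclusion fails without a proviso, and I identify the relevant condition when the status quo is a possible ideal point. A timetable offers menus at finitely many dates. One that beats full delegation is a limit of equilibria with nonrandom offers exactly when, after each date, the proposer prefers continuing it to fully delegating to the remaining types. For linear-quadratic proposer utility, this yields a necessary and sufficient condition for attaining the commitment payoff. There are priors arbitrarily close to uniform for which that payoff is attained through lasting delay, and others for which no equilibrium approaches it.

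## 1. Introduction

> "If he approve he shall sign it, but if not he shall return it, with his Objections to that House in which it shall have originated."
> — U.S. Constitution, Article I, Section 7

A legislature whose bill is vetoed can pass a compromise the next week or let the matter rest for a year. Waiting can be useful: an executive who wants change may sign an ambitious bill today if the compromise is far off. But once the veto has been cast, the legislature may no longer want to wait.

Ali, Kartik, and Kleiner (2023), henceforth AKK, study an infinite-horizon version of the Romer and Rosenthal (1978) model in which Proposer does not know Vetoer's ideal point. Their main theorem says that a patient Proposer can approach, in equilibrium, the payoff of the best static mechanism. It assumes that this mechanism delegates an interval of actions. In general the best mechanism uses lotteries, whose natural counterpart in bargaining is delay. This paper asks whether the theorem survives.

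The answer turns on one family of inequalities. Call a schedule of dated menus a *timetable*. Call it *credible* if, after each date, Proposer gets at least as much from the types still waiting as he would by giving them their ideal points at once.

Theorem 1 shows that credibility characterizes the timetables, among those that beat full delegation, that are limits of equilibria with nonrandom offers. It holds for every concave Proposer utility and puts no shape restriction on the density. Proposer therefore attains his commitment payoff whenever a credible timetable is optimal. Interval delegation involves no waiting, so it is trivially credible.

Theorem 2 gives the converse for linear-quadratic Proposer utility. The converse covers all equilibria, including those with random offers, when for example Proposer has linear loss and the density has at most two peaks. Section 3 shows that both sides of the condition occur. In particular, AKK's theorem is false without its hypothesis on the optimal mechanism.

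The main difficulty is to punish a Proposer who stops waiting. By then whole intervals of types have accepted, so AKK's low-payoff equilibrium does not apply. Section 5 constructs a punishment that works for any distribution of the waiting types, using an arbitrarily small reserve of types near the status quo.

I assume throughout that the support of Vetoer's ideal point contains the status quo. I do not assume that an equilibrium exists, and Vetoer's ideal point may exceed Proposer's.

## 2. Model

The model is AKK's. In periods $t=0,1,\dots$, Proposer (he) offers an action $a_t\in\mathbb R$ until Vetoer (she) accepts. Agreement on $a$ in period $T$ yields payoffs $\delta^Tu(a)$ and $\delta^Tu_V(a,v)$, where
$$u_V(a,v)=2va-a^2 .$$
Perpetual disagreement yields zero. The function $u$ is concave, is uniquely maximized at $1$, and has $u(0)=0$. Let $L$ be its right derivative at $0$. Vetoer privately knows $v$. Its distribution $F$ has a density $f$ with $0<\underline f\le f\le\bar f$ on its support $[\underline v,\bar v]$, where $\underline v\le0<\bar v$.

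Equilibrium means perfect Bayesian equilibrium. Beliefs are supported in $[\underline v,\bar v]$, are not moved by Proposer's own offers, and follow Bayes' rule whenever rejection has positive probability. An equilibrium has *nonrandom offers* if Proposer does not randomize on its path.

A *mechanism* assigns each type a lottery over actions, subject to incentive compatibility and to each type weakly preferring her lottery to action $0$. The *commitment payoff* $U$ is the supremum of Proposer's payoff over mechanisms. Proposer *attains* $U$ if there are equilibria, one for each $\delta$ near $1$, whose payoffs converge to $U$. *Full delegation* lets Vetoer choose from $[0,1]$ and yields
$$\underline U=\int\hat u\,dF,\qquad \hat u(v)=u(\min\{\max\{v,0\},1\}).$$

I use two results from AKK.

- **Their Lemma 1.** Replace agreement on $a$ in period $T$ by the lottery giving $a$ with probability $\delta^T$ and $0$ otherwise. This turns any Proposer strategy and Vetoer best response into a mechanism with the same payoffs. Hence no equilibrium yields more than $U$.
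- **Their Proposition 2.** When $\underline v\le 0$, there are "skimming" equilibria whose Proposer payoffs converge to $\underline U$ as $\delta\to1$.

AKK's Theorem 1 says that Proposer attains $U$ if $\bar v\le1$, equilibria exist, and delegating an interval $[c^*,1]$ is optimal.

## 3. An Example

Let $u(a)=1-|1-a|$. Fix $l\in(\frac1{10},\frac12)$, and put $h=l+\frac25$ and $g(v)=(v-l)^2(v-h)^2$. For small $\kappa>0$, consider the nearly uniform distribution
$$F(v)=v+\kappa\big[g(v)-(1-v)g(0)-vg(1)\big],\qquad v\in[0,1].$$

With commitment, Proposer optimally offers $1$ at once and the compromise $2l$ after a wait that discounts payoffs by $p^*=\frac54-\frac1{8l}$. Types above $h$ take $1$, types in $(l,h)$ wait, and the rest keep the status quo.

When the wait begins, Proposer expects $2lp^*=\frac52l-\frac14$ from each waiting type. Giving those types their ideal points immediately would yield about $l+\frac15$ on average. The two numbers cross at $l=\frac3{10}$.

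**Proposition 1.** *Fix $l$. For all sufficiently small $\kappa>0$, no deterministic mechanism is optimal, and:*

*(a) if $l\ge\frac3{10}$, Proposer attains $U$, using delay whose cost does not vanish as $\delta\to1$;*

*(b) if $l<\frac3{10}$, there is $\varepsilon>0$ such that, for all $\delta$ near $1$, every equilibrium gives Proposer at most $U-\varepsilon$.*

Proofs are in the appendices.

## 4. General Analysis

### 4.1. Timetables

Measure dates by their discount factors. A *timetable* consists of dates $1=q_0>\dots>q_K>0$ and compact menus $M_0,\dots,M_K\subseteq[0,1]$, with $0\in M_0$. An *option* is a pair $(q_k,a)$ with $a\in M_k$. It is *delayed* if $k\ge1$. Type $v$ chooses an option $(p(v),a(v))$ to maximize $p\,u_V(a,v)$. By convention, action $0$ is taken at date $q_0$. Proposer's payoff is $\Pi=\int p\,u(a)\,dF$, and the timetable is *optimal* if $\Pi=U$.

A patient Proposer who can commit can approach the payoff of any timetable. He lists a fine finite subset of each menu at the appropriate time.

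A lottery with mean $x$ and second moment $y$ gives type $v$ the utility $2vx-y$, which I call its *line*. An option has $(x,y)=(pa,pa^2)$, so an option with a positive action is determined by its line. Vetoer's *payoff function* $V$ is the upper envelope of the available lines. It is convex, which has two consequences:

1. Almost every type has a unique optimal line.
2. If $V_n\to V$, optimal lines converge for almost every type.

A timetable is *attainable* if there are equilibria with nonrandom offers, one for each $\delta$ near $1$, whose payoff functions converge to the timetable's. This amounts to convergence of outcomes. For almost every type, $(\delta^T,a_T)\to(p(v),a(v))$ if $a(v)>0$, and $\delta^Ta_T\to0$ otherwise. In particular, Proposer's payoff converges to $\Pi$.

### 4.2. A Lower Bound on Continuation Payoffs

Only rejection continues the game, so Proposer's strategy amounts to drawing a whole offer sequence $\omega$. Fix Vetoer's equilibrium strategy and let $\mathbb E_\omega$ denote expectation given $\omega$. Almost surely, Proposer draws a *best* sequence, meaning one that maximizes $\mathbb E_\omega[\delta^Tu(a_T)]$.

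**Lemma 1.** *There is $\varepsilon(\delta)$, tending to $0$ as $\delta\to1$, such that in every equilibrium, for every best sequence $\omega$ and period $t$,*
$$\mathbb E_\omega[\delta^Tu(a_T);\,T\ge t]\ \ge\ \delta^t\,\mathbb E_\omega[\hat u(v);\,T\ge t,\ v\le1]-\varepsilon(\delta).$$

This bound suggests the following condition.

**Definition.** A timetable is *credible* if, for $k=0,\dots,K-1$,
$$\int_{\{p<q_k\}}p\,u(a)\,dF\ \ge\ q_k\int_{\{p<q_k\}}\hat u\,dF. \tag{$C_k$}$$

### 4.3. Delay without Commitment

**Theorem 1.** *Consider a timetable with $\Pi>\underline U$. If it is credible, it is attainable. Conversely, if it is attainable and delays no type above $1$, it is credible.*

The qualification in the converse is vacuous under AKK's assumption $\bar v\le1$. It also holds whenever $1\in M_0$.

**Corollary 1.** *If some credible timetable is optimal, Proposer attains $U$.*

When $U>\underline U$ this follows from Theorem 1. When $U=\underline U$, the skimming equilibria suffice.

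### 4.4. When Is the Commitment Payoff Attained?

For a converse, I use the linear-quadratic family of Kartik, Kleiner, and Van Weelden (2021).

**Assumption 1.** For some $\gamma\in[0,1]$,
$$u(a)=1-(1-\gamma)|1-a|-\gamma(1-a)^2.$$
Moreover, $[0,\min\{1,\bar v\}]$ divides into finitely many closed intervals on which
$$\Psi(s)=(1+\gamma-2\gamma s)(1-F(s))$$
is alternately strictly concave and strictly convex.

Let $J$ be the number of concave pieces. Under linear loss ($\gamma=0$), $J$ counts the intervals on which the density rises.

**Lemma 2.** *Under Assumption 1,*
$$U=\max_x\int\Psi\,dx, \tag{1}$$
*where $x$ ranges over distribution functions on $[0,1]$ with mean $\frac12$ such that $V(v):=2\int(v-s)^+dx(s)\le v^2$ for all $v$. For each maximizer, $V$ is the payoff function of an optimal timetable that delays no type above $1$ and uses at most $(J-1)^+$ delayed options. Every sequence of mechanisms with payoffs tending to $U$ has a subsequence whose payoff functions converge to such a $V$.*

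Thus a committed Proposer can approach $U$ in the bargaining game itself, and any shortfall in equilibrium is due to lack of commitment.

**Theorem 2.** *Suppose Assumption 1 holds and $U>\underline U$.*

*(a) Proposer attains $U$ with nonrandom offers if and only if some optimal timetable is credible.*

*(b) Suppose also that $\gamma<1$ and every optimal timetable uses at most one delayed option, as is the case when $J\le2$. Then Proposer attains $U$, with random offers allowed, if and only if some optimal timetable is credible.*

*In each case, if the condition fails, payoffs in the relevant class of equilibria are bounded away from $U$ as $\delta\to1$.*

With a single delayed option $(p^*,a^*)$, chosen by an interval $I$ of types, the test is one inequality:
$$p^*u(a^*)\ \ge\ \mathbb E[u(v)\mid v\in I]. \tag{2}$$

One might hope to avoid the wait by running the lottery through random offers. But Proposer must be indifferent among the realizations. The proof of (b) shows that this forces real delay along some of them, where Lemma 1 applies.

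## 5. Equilibrium Construction

In the constructions, beliefs are unnormalized measures, and continuation payoffs are integrals against them. Write $\|\mu\|$ for total mass.

### 5.1. A Punishment for Arbitrary Beliefs

**Proposition 2.** *Fix $w\in(0,\min\{1,\bar v\})$ and $\varepsilon>0$. There are a measure $\nu\le F$ on $(0,w)$ and $\underline\delta<1$ with the following property. For every $\delta>\underline\delta$ and every measure $\mu\le F$ on $[w,\bar v]$, the game with belief $\nu+\mu$ has an equilibrium that gives Proposer at most $\int\hat u\,d\mu+\varepsilon$.*

I call $\nu$ the *reserve*. It is chosen so that bargaining with it alone has an interval of equilibrium payoffs whose length does not shrink as $\delta\to1$.

In the punishment, Proposer runs through a fine grid of offers and then bargains with the reserve. A deviation restarts the grid, so types in $\mu$ accept only offers close to their ideal points. Proposer's gain from deviating is then a small multiple of the mass that accepts. It is cancelled by lowering his payoff from the reserve in proportion to that mass. Very low offers are handled separately: all of $\mu$ accepts them.

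### 5.2. The Equilibrium Path

Proposer opens with AKK's leapfrogging offer of $0$. Types who expect no surplus are indifferent, and all of them accept except the reserve. He then follows a finite approximation of the timetable, disciplined by Proposition 2. Just before the end, the reserve accepts an offer of $0$. What remains is a narrow interval of types, for which no threat is needed.

**Lemma 3.** *Let $0<w\le\frac12$, $w<z\le\bar v$, and $z-w\le\min\{w/2,\ u(2w)\underline f/(4L\bar f)\}$. For every $\delta$, the game with belief $F|_{[w,z]}$ has an equilibrium in which all types immediately accept $2w$.*

## 6. Related Literature

**Veto bargaining.** AKK is the closest work. They suggest in a footnote that their construction should extend to other deterministic optima, which is the case $K=0$ here. They also observe in a two-type example that delay can help a committed Proposer. The results above determine when such delay survives without commitment. The deviation behind Lemma 1 comes from the proof of their Proposition 4. Lemma 3 adapts a step in their skimming construction that goes back to Fudenberg, Levine, and Tirole (1985). Evdokimov (2024) studies sequential offers to a committee. Mäkimattila and Shirakawa (2026) find a commitment gap in repeated delegation, where it arises from a ratchet effect.

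**Static mechanisms.** Kartik, Kleiner, and Van Weelden (2021) study the static problem and show that lotteries can be optimal. Formula (1) is an instance of the equivalence between delegation and persuasion (Kleiner, Moldovanu, and Strack, 2021; Kolotilin and Zapechelnyuk, 2025). I prove it to keep the paper self-contained.

**Limited commitment.** Supporting a slow path by a low-payoff continuation is the method of Ausubel and Deneckere (1989). Credibility is analogous to the payoff floor of Liu, Mierendorff, Shi, and Zhong (2019). Rewarding a player for carrying out his own punishment follows Abreu (1986).

## 7. Conclusion

Proposer's inability to commit is harmless when the optimal mechanism calls only for waits that he prefers to full delegation. Otherwise it can cost him in every equilibrium.

Several questions remain open. I have not treated $\underline v>0$, which AKK's theorem covers conditional on equilibrium existence. I have not characterized outcomes with infinitely many dates, or what random offers can achieve outside Theorem 2(b). When $U$ is out of reach, the credible timetables bound Proposer's best equilibrium payoff from below, but I do not determine its exact limit.

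## Appendix A. Proof for the Example

This appendix relies on Appendix B, which in turn relies on Appendix C.

**Proof of Proposition 1.** Here $\Psi=1-F$ is an affine function minus $\kappa g$, so Assumption 1 holds with $\gamma=0$ and $J=2$. Since the mean of $x$ is fixed, problem (1) minimizes $\int g\,dx\ge0$.

The only distribution with mean $\frac12$ and $\int g\,dx=0$ puts mass $\frac52l-\frac14=2lp^*$ on $l$ and the rest on $h$. It gives
$$V(v)=\max\{0,\ p^*u_V(2l,v),\ 2v-1\},$$
which is feasible because $0<p^*<1$. So it is the unique maximizer. Its line on $I=(l,h)$ has positive variance, so no deterministic mechanism is optimal.

The density is a constant plus $\kappa g'$. Integration by parts gives
$$\mathbb E[v\mid v\in I]=l+\tfrac15-\frac{\kappa}{F(I)}\int_l^h g .$$
Hence (2) holds if $l\ge\frac3{10}$, and fails for small $\kappa$ if $l<\frac3{10}$. Apply Theorems 1 and 2(b). ∎

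## Appendix B. Proofs for the General Analysis

### B.1. The Lower Bound

**Proof of Lemma 1.** Fix $\theta\in(0,1)$. From period $t$, let Proposer instead offer a decreasing grid from $1$ to $0$ with mesh below $\theta\sqrt{1-\delta}$, and then $0$ forever. The grid takes $N=O((1-\delta)^{-1/2})$ periods, so $\delta^N\to1$.

A type $v\in[\theta,1]$ gets more than $\delta v^2$ from the lowest grid point weakly above $v$, and no continuation gives her that much. So she accepts an action in $[v,1]$. All other acceptances give Proposer nonnegative payoffs. The deviation therefore yields at least
$$\delta^{t+N}\big(\mathbb E_\omega[\hat u;\,T\ge t,\ v\le 1]-u(\theta)\big)$$
from period $t$ on, and it leaves earlier payoffs unchanged. Since $\theta$ is arbitrary, the lemma follows. ∎

### B.2. Proof of Theorem 1

**Necessity.** Fix $q\in(q_{k+1},q_k)$ and apply Lemma 1 at the first period $t$ with $\delta^t\le q$. For almost every type with $a(v)>0$, the indicator of $T\ge t$ converges to that of $p(v)<q_k$. Types with $a(v)=0$ contribute $o(1)$ to the left side and a nonnegative amount to the right. In the limit we obtain $(C_k)$ with the factor $q$ on the right. Let $q\uparrow q_k$. This argument needs convergence only along a sequence $\delta_n\to1$.

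**Sufficiency.** By a diagonal argument, it suffices to attain timetables whose payoff functions are arbitrarily close to $V$. Steps 1 and 2 make arbitrarily small changes, which preserve $\Pi>\underline U$. First discard delayed dates chosen by a null set of types, and options that no type finds optimal. This preserves credibility.

*Step 1: making the constraints strict.* Suppose $(C_0),\dots,(C_{k-1})$ are already strict. Call the options with dates $q_{k+1},\dots,q_K$ *late* and the others *early*. For small $\epsilon>0$, multiply every late date by $1+\epsilon$, and add to $M_k$ every $b\in[0,1]$ such that
$$q_ku_V(b,\cdot)\le(1+\epsilon)V\quad\text{on }[\underline v,\bar v].$$
The new payoff function lies between $V$ and $(1+\epsilon)V$. A type who chose a late option gets $(1+\epsilon)V(v)$ by keeping it, so almost every such type keeps it.

I claim that almost no other type moves to a late option. Let $V^{\rm late}$ be the envelope of the original late lines. Only types with $0<V^{\rm late}(v)<V(v)$ need checking.

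The best late line $\lambda$ for such a $v$ is optimal for some other type. Moving from $v$ toward that type, let $s$ be the first point at which $V^{\rm late}=V$. By single crossing, we may take $\lambda$ to be optimal at $s$. Types strictly between $s$ and $v$ choose early options. A limit of their choices is an early line $e$ that is optimal at $s$ and satisfies $e(v)\ge\lambda(v)>0$. The two options have positive actions and different dates, so their lines differ and $e(v)>\lambda(v)$.

For $\beta\in[0,1]$, the line $(1+\epsilon)[\beta e+(1-\beta)\lambda]$ lies below $(1+\epsilon)V$. It equals $p_\beta u_V(b_\beta,\cdot)$ for some $b_\beta$ between the two actions, with $p_\beta$ continuous in $\beta$. Since $p_\beta$ is below $q_k$ at $\beta=0$ and above it at $\beta=1$, some interior $\beta$ gives an added option. Type $v$ strictly prefers it to every late option, which proves the claim.

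Thus $(C_k)$ becomes strict, and both sides of each later constraint are multiplied by $1+\epsilon$. Earlier constraints stay strict for small $\epsilon$, because choices converge almost everywhere and types with $V(v)=0$ keep the status quo. Repeating this for each $k$ makes all constraints strict.

*Step 2: finite menus and a last offer.* Replace each menu by a fine finite subset, keeping $0$ in $M_0$. The constraints remain strict for the same reason. Discard options with positive actions that only a null set chooses.

Let $\underline a$ be the smallest positive action. Choose $q^\dagger<q_K$ with
$$q^\dagger u(\underline a)>q_Ku(\underline a/2).$$
Add a last date $q^\dagger$ with the single action $2w$, where $w$ is slightly below $\underline a/2$. Its line is flatter than that of any other positive option. So it is chosen by an interval $[w,z]$, which shrinks to $\{\underline a/2\}$ as $w\uparrow\underline a/2$. For $w$ close enough, all constraints are strict, including the new one at $q_K$, and $z-w$ is strictly below the bound in Lemma 3.

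*Step 3: ordering the offers.* List the positive options $(p_j,a_j)$, $j=1,\dots,n$, from earliest to latest. Let $B_j$ be the set of types choosing option $j$. Within each date, list first the options with $\int_{B_j}[u(a_j)-\hat u]\,dF\le0$. With $p_0=1$, I claim that
$$\sum_{j\ge i}\int_{B_j}\big[p_ju(a_j)-p_{i-1}\hat u\big]\,dF>0,\qquad i=1,\dots,n. \tag{3}$$

If $i$ is the first option of a delayed date, (3) is the strict constraint of the preceding date. For the other options, fix a date $q_k$ other than the last and consider
$$\sum_{j\ge i}\int_{B_j}[p_ju(a_j)-q_k\hat u]\,dF$$
as $i$ runs from that date's first option to the next date's first option. By the ordering, this sum first rises and then falls. It starts positive, by $(C_{k-1})$ if $k\ge1$ and by $\Pi>\underline U$ if $k=0$. It ends positive by $(C_k)$. This proves (3).

*Step 4: the equilibrium.* Let $\varepsilon>0$ be smaller than every left side of (3), and take $\nu$ from Proposition 2. Choose periods $0=t_0<t_1<\dots<t_n$ with $t_n\ge t_{n-1}+2$ and $\delta^{t_j}\to p_j$. Proposer offers $a_j$ in period $t_j$, for $j=1,\dots,n$, and $0$ in all other periods.

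Types above $w$ accept their best dated offer. The resulting sets $B_j^\delta$ converge in measure to $B_j$, and $B_n^\delta=[w,z_\delta]$ with $z_\delta\to z$. Types below $w$ can obtain no surplus, so they are indifferent about accepting $0$. In period $0$ they reject with probability $d\nu/dF$. Those who remain accept $0$ in period $t_n-1$. From period $t_n$, play follows Lemma 3. Vetoer's behavior is optimal.

After a deviation in period $0$, play continues as it would after that offer in AKK's skimming equilibrium. Proposer gets at most $\underline U+o(1)$, which is less than his payoff on the path.

Now take a period $t<t_n$ with $t_{i-1}<t\le t_i$. The belief is $\nu+\mu$, where $\mu$ is $F$ restricted to $\bigcup_{j\ge i}B_j^\delta$. After a deviation, play continues as it would after that first offer in the equilibrium of Proposition 2. In period-$0$ units, deviating yields at most
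$$\delta^{t_{i-1}}\Big(\int\hat u\,d\mu+\varepsilon\Big),$$
while conforming yields $\sum_{j\ge i}\delta^{t_j}u(a_j)F(B_j^\delta)$. By (3), conforming is better for $\delta$ near $1$. These equilibria attain the modified timetable. ∎

### B.3. The Static Problem

**Proof of Lemma 2.** Since $u(a)+\gamma a^2$ is concave, a lottery with moments $(x,y)$ gives Proposer at most
$$\phi=u(x)-\gamma(y-x^2).$$
A pair $(x,y)$ comes from a lottery exactly when $y\ge x^2$, and participation gives $|x(v)|\le2|v|$. So the payoff functions of mechanisms form a compact set in the uniform norm. On this set $\Phi(V)=\int\phi\,dF$ is continuous. Let $V$ maximize $\Phi$.

*Step 1: reduction to (1).* Delete all lines with $x\notin[0,1]$, and add actions $0$ and $1$. Negative types now choose $0$, and types above $1$ choose $1$. A type in $(0,1)$ whose line had $x>1$ prefers action $1$ to that line, so she chooses $1$. Every other type keeps her line or moves to $1$.

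Thus $\phi$ weakly rises, and strictly so wherever $x$ changes. By maximality, $V'$ is unchanged almost everywhere. Since $V(0)=0$, so is $V$.

The new envelope, viewed on all of $\mathbb R$, is convex and at most $v^2$. It equals $0$ for $v\le0$ and $2v-1$ for $v\ge1$. So half its right derivative is a feasible $x$ in (1).

Conversely, take any feasible $x$ and a supporting line of its $V$. Evaluating the line at the point $x$ gives $y\ge x^2$. The line has slope in $[0,2]$ and is at least $\max\{0,2v-1\}$ at its point of contact. Hence it is nonnegative at $\frac12$, that is, $y\le x$. So it is the line of action $0$ or of the option $(x^2/y,\ y/x)\in(0,1]^2$. This gives Proposer exactly $\phi=(1+\gamma)x-\gamma y$.

Finally, $y(v)=\int_{[0,v]}2s\,dx(s)$, so Fubini's theorem gives $\Phi=\int\Psi\,dx$. This proves (1) and $U=\max\Phi$. The last assertion of the lemma follows by compactness.

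*Step 2: counting delayed options.* Let $x$ solve (1), and let
$$O=\{v\in(0,\min\{1,\bar v\}):V(v)<v^2\}.$$
Collapsing the mass of $dx$ on a concave piece to its mean is feasible. So each concave piece carries mass at no more than one point.

Next take a compact interval inside both $O$ and a convex piece. Spreading a small fraction of its interior mass to its endpoints, preserving the mean, is feasible and would raise the objective. So it has no interior mass.

Consequently $dx$ restricted to $O$ is carried by at most $J$ points. The function $V$ is affine on each interval obtained by removing these points from $O$.

A line that is optimal for a type with $V(v)=v^2$ has $y=x^2$ and is not delayed. So each delayed option belongs to an interval that starts at one of these points and ends either at the next or at $\bar v<1$.

Suppose a delayed line $(x,y)$ were optimal on $[s,\bar v]$. The action $b=s+\sqrt{s^2-V(s)}$ lies in $(x,1]$. Adding it attracts exactly the types above $s$ and raises their $\phi$ by $(1+\gamma-2\gamma s)(b-x)>0$, a contradiction. So there are at most $(J-1)^+$ delayed options. Together with action $0$ and the closure of the undelayed actions, they form the required timetable. ∎

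### B.4. Proof of Theorem 2

Theorem 1 gives both "if" statements. For the remaining claims, take equilibria with $\delta_n\to1$ and payoffs tending to $U$. By Lemma 2, along a subsequence their payoff functions converge to that of an optimal timetable that delays no type above $1$. It suffices to show that this timetable is credible. With nonrandom offers, this is the necessity part of Theorem 1, which proves (a).

For (b), suppose the timetable uses one delayed option $(p^*,a^*)$, chosen on an interval $I\subset(0,1)$. (If it uses none, it is credible.) Put $\pi=p^*u(a^*)>0$. Write $D=\delta_n^T$ and $A=a_T$, with $D=A=0$ if there is no agreement. Let $x_n(v)=\mathbb E[DA\mid v]$ and $y_n(v)=\mathbb E[DA^2\mid v]$. Accepted offers are uniformly bounded, and they lie in $[0,2]$ for types in $I$.

*Step 1: Proposer's payoff from $I$ is asymptotically nonrandom.* For almost every $v\notin I$, writing $a=a(v)$,
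$$\mathbb E[D(A-a)^2+(1-D)a^2\mid v]=y_n(v)-2ax_n(v)+a^2\to0 .$$
Thus, outside $I$, $Du(A)\to u(a(v))$ in $L^1$, and $D\to1$ in probability wherever $a(v)>0$. Almost every sequence that Proposer draws gives him his equilibrium payoff. Hence
$$\mathbb E_\omega[Du(A);\,v\in I]\to\pi F(I)\quad\text{in probability}. \tag{4}$$

Also,
$$Du(A)=(1+\gamma)DA-\gamma DA^2-2(1-\gamma)D(A-1)^+.$$
The expectation of the first two terms over $I$ tends to $\pi F(I)$. Since $\gamma<1$, (4) implies
$$\mathbb E[D(A-1)^+;\,v\in I]\to0. \tag{5}$$

*Step 2: types in $I$ behave alike.* Let two types $v<v'$ in $I$ face the same random sequence $\omega$ and randomize independently. Denote their outcomes by $(D,A)$ and $(D',A')$.

The outcomes coincide unless one type accepts an offer $b$, in some period $\tau$, that the other rejects. In that event, let $(D^c,A^c)$ be the rejecting type's outcome. Condition on the offers up to $\tau$ and on who accepted. Let $\Delta_1$ and $\Delta_2$ be the conditional expectations of $D'A'-DA$ and $D'A'^2-DA^2$.

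Each type could imitate the other from that history, so
$$2v\Delta_1\le\Delta_2\le2v'\Delta_1.$$
Hence $\Delta_1\ge0$ and $0\le\Delta_2\le2\Delta_1$. Expanding the square,
$$\mathbb E\big[D^c(A^c-b)^2+(\delta_n^\tau-D^c)b^2\,\big|\,\cdot\,\big]=|\Delta_2-2b\Delta_1|\le4\Delta_1. \tag{6}$$
Set $\Delta_1=0$ when the outcomes coincide. Then $\mathbb E\Delta_1=x_n(v')-x_n(v)\to0$, so both nonnegative terms on the left of (6) vanish in probability.

Now draw the two types independently from $F$ conditional on $I$. As $u$ is Lipschitz on $[0,2]$ and $u(0)=0$, (6) gives $Du(A)-D'u(A')\to0$ in $L^1$. Averaging over the second type and using (4), we get $Du(A)\to\pi$ in probability. Therefore $b$ stays away from zero, apart from an event of vanishing probability. By (6) again, $D-D'\to0$ in probability.

*Step 3: applying the lower bound.* Suppose $D\to1$ in probability on $I$. Then $u(A)\to\pi$, so by (5), $A$ converges to the unique solution of $u(a)=\pi$ in $[0,1]$. The limiting lottery would have zero variance, contradicting $p^*<1$.

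So, along a subsequence, $\Pr(D'\le1-2c)\ge c$ for every small enough $c>0$. Fix such a $c$, and let $t_n$ be the first period with $\delta_n^{t_n}\le1-c$.

With probability at least $c/2$, the sequence $\omega$ satisfies $\Pr_\omega(D'\le1-2c)\ge c/2$. The variables $D$ and $D'$ are independent given $\omega$, and $D-D'\to0$. So on this event $\Pr_\omega(T<t_n\mid v\in I)\to0$ in probability. Together with Step 1, this lets us select best sequences $\omega_n$ along which:

- the mass of types in $I$ accepting before $t_n$ vanishes;
- Proposer's payoff from $I$ tends to $\pi F(I)$;
- his payoff from types outside $I$, from period $t_n$ on, vanishes.

Lemma 1 gives $\pi F(I)\ge(1-c)\int_I\hat u\,dF$. Letting $c\downarrow0$ yields (2). ∎

## Appendix C. Proofs for the Equilibrium Construction

Below, types excluded by the current belief play any best response to Proposer's continuation sequence. Payoffs are bounded and discounted, so it suffices to check one-shot deviations.

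### C.1. Bargaining with the Reserve

Take $\eta\in(0,\min\{\frac12,\bar v\})$ small enough that $u(\eta)\ge L\eta/2$. Put
$$\theta=\tfrac1{64},\qquad\eta_k=4^{-k}\eta,\qquad I_k=[(1-\theta)\eta_k,\ \eta_k].$$
Let $\nu$ have density $\underline f$ on $\bigcup_{k\ge0}I_k$, so that $m_k:=\nu(I_k)=4^{-k}m_0$. Define
$$H_k=\sum_{j\ge k}\delta^{j-k}m_ju(\tfrac32\eta_j),\qquad \Lambda_k=m_ku(\eta_k)+\delta H_{k+1},\qquad \rho=m_0\big[u(\tfrac32\eta)-u(\eta)\big].$$
Note that $\rho>0$ does not depend on $\delta$.

**Lemma 4.** *Let $\delta\ge1-\theta^2$, and let the belief be $\nu$.*

*(i) Every $r\in[\Lambda_0,\Lambda_0+\rho]$ is Proposer's payoff in an equilibrium whose on-path offers are nonrandom and lie in $(0,2\eta]$.*

*(ii) After any first offer $a>0$, there is equilibrium continuation play in which Proposer's total payoff is at most $\Lambda_0$ and all later on-path offers lie in $(0,a)$.*

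**Proof.** In state $(k,b)$, where $b\in[\eta_k,\frac32\eta_k]$, the groups $I_k,I_{k+1},\dots$ remain and Proposer should offer $b$.

- If he does, only $I_k$ accepts. The state becomes $(k+1,\frac32\eta_{k+1})$.
- If he offers another $a>0$, let $j\ge k$ be the least index with $a>(1+\theta)\eta_j$. Exactly the groups $I_k,\dots,I_{j-1}$ accept. The state becomes $(j,\eta_j)$.
- If he offers $a\le0$, all reject. The state becomes $(k,\eta_k)$.

*Vetoer's incentives.* For $v\in I_k$, the offer $b$ is within $(\frac12+\theta)\eta_k$ of $v$. The status quo and all later offers are at least $(\frac58-\theta)\eta_k$ away. So she accepts. Lower groups get negative utility from $b$.

After a deviation $a>0$, later offers are at most $\eta_j<a$. A type $v\in I_i$ with $k\le i<j$ has either $a\le v$ or $a-v\le2\theta\eta_i<v-\eta_j$. In both cases accepting is optimal. For $v\in I_j$,
$$u_V(\eta_j,v)-u_V(a,v)\ge(a-\eta_j)^2\ge\theta^2\eta_j^2\ge(1-\delta)u_V(\eta_j,v),$$
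so rejecting is optimal. Lower groups get negative utility from $a$. Rejecting $a\le0$ is also optimal.

*Proposer's incentives.* Conforming yields $m_ku(b)+\delta H_{k+1}\ge\Lambda_k$. Every deviation yields at most $\Lambda_k$, as the following cases show.

If nobody accepts, he gets $\delta\Lambda_k$.

If $j=k+1$, let $\sigma>0$ be the slope of the chord of $u$ over $[\eta_k,(1+\theta)\eta_k]$. Relative to $\Lambda_k$, he gains at most $\theta\sigma m_k\eta_k$ now. By concavity, he then loses
$$\delta(H_{k+1}-\Lambda_{k+1})=\delta m_{k+1}\big[u(\tfrac32\eta_{k+1})-u(\eta_{k+1})\big]\ge\tfrac{\delta}{32}\sigma m_k\eta_k,$$
which is larger.

If $j\ge k+2$, all offers are at most $(1+\theta)\eta_k/4$, and the remaining mass is $\frac43m_k$. He gets at most
$$\tfrac{1+\theta}3Lm_k\eta_k<\tfrac12Lm_k\eta_k\le m_ku(\eta_k).$$

Varying $b$ in the initial state $(0,b)$ proves (i). For (ii), apply the second rule to $a$ with $k=0$. The checks of that rule did not use $a\ne b$. ∎

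### C.2. Proof of Proposition 2

*Parameters.* Choose $\eta$ as above, with $2\eta<w$ and $u(1)\|\nu\|\le\varepsilon/2$. Put $\xi=\min\{\varepsilon/2,\rho/8\}$. Take an equally spaced grid $w=b_0<\dots<b_{N-1}=1$. Let
$$W(v)=\max_i\delta^iu_V(b_i,v),$$
and let $i(v)$ be the first maximizer.

For $N$ large and then $\delta$ near $1$, $W(v)$ is uniformly close to $u_V(\min\{v,1\},v)$ on $[w,\bar v]$. We may therefore assume that, for all such $v$,
$$|u(b_{i(v)})-\hat u(v)|\le\xi,\qquad W(v)>u_V(2\eta,v), \tag{7}$$
$$u_V(a,v)\ge\delta W(v)\ \Longrightarrow\ u(a)\le\hat u(v)+\xi. \tag{8}$$
Also take $\delta\ge1-\theta^2$ large enough that
$$\delta^N\ge\tfrac34,\qquad(1-\delta^N)u(1)\le\rho/8,\qquad\delta^Nu(w)\ge u(2\eta). \tag{9}$$
None of these choices depends on $\mu$.

*Strategies.* Call types in $[w,\bar v]$ *high*. In a *sweep started at $\mu$*, Proposer offers $b_0,\dots,b_{N-1}$. High type $v$ accepts $b_{i(v)}$, and the reserve rejects. Play then follows the equilibrium of Lemma 4(i) with payoff
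$$r(\mu)=\Lambda_0+\tfrac\rho2(1+\|\mu\|).$$
Suppose Proposer deviates to $a$ during the sweep.

- If $a\in(0,2\eta]$, all remaining high types accept. Play with the reserve follows Lemma 4(ii).
- Otherwise, the reserve rejects, and a high type accepts exactly when $u_V(a,v)\ge\delta W(v)$. A new sweep starts at the measure of high types who remain.

*Vetoer's incentives.* By (7), a high type prefers her grid offer to any offer made to the reserve. So her value from a new sweep is $W(v)$, and her behavior during a sweep and under the second rule is optimal. Under the first rule, all later offers lie in $(0,a)$ and $a<v$, so accepting is optimal. Reserve types get nonpositive utility from every offer outside $(0,2\eta]$. Their other decisions are covered by Lemma 4.

*Proposer's incentives.* At step $i$ of a sweep started at $\mu$, let $\mu'\le\mu$ be the measure of remaining high types. Conforming yields
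$$R=\int\delta^{i(v)-i}u(b_{i(v)})\,d\mu'+\delta^{N-i}r(\mu).$$

A deviation of the first kind yields at most $u(2\eta)\|\mu'\|+\Lambda_0$. By (9) and $\Lambda_0\le u(1)$, this is at most
$$\delta^N\big[u(w)\|\mu'\|+\Lambda_0+\rho/2\big]\le R.$$

Suppose a deviation of the second kind is accepted by mass $m$. High types who reject it take the same action as before, only later. On those who accept, (7)–(9) bound Proposer's gain by
$$\big[2\xi+(1-\delta^N)u(1)\big]m\le\tfrac38\rho m.$$
His payoff from the reserve is postponed and falls by at least $\rho m/2$. This costs at least $\delta^N\rho m/2\ge\frac38\rho m$. So the deviation is unprofitable.

The sweep started at $\mu$ is thus an equilibrium. Its payoff is at most
$$\int\hat u\,d\mu+\xi+u(1)\|\nu\|\le\int\hat u\,d\mu+\varepsilon. \qquad ∎$$

### C.3. Proof of Lemma 3

At every belief $F|_{[w,z']}$ with $w<z'\le z$, Proposer offers $2w$. All remaining types accept offers in $[0,2w]$ and reject negative offers. After an unexpected rejection, Proposer believes that $v=0$ and offers $0$ forever, and each type accepts exactly the offers that give her positive utility.

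An offer $a=2w+d$ with $d>0$ is accepted when $u_V(a,v)\ge\delta u_V(2w,v)$. This means $v\ge c$, where
$$c-w=\frac{ad}{2[d+2(1-\delta)w]}\ge\frac{wd}{d+2(1-\delta)w}.$$
These responses are optimal for Vetoer.

For Proposer, only offers $a>2w$ with $c<z'$ need checking. Then $c-w<w/2$, so $d<2(1-\delta)w$, and hence $d\le4(1-\delta)(c-w)$. His gain on types above $c$ is at most
$$Ld\,\bar f(z-w)\le4L\bar f(1-\delta)(c-w)(z-w).$$
His loss from delaying the types below $c$ is at least $(1-\delta)u(2w)\underline f(c-w)$. By the bound on $z-w$, the gain does not exceed the loss. ∎
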